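\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pic}{\pi_{\wedge}}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{\bf\Large Joins and Cliques in Hypergraphs with Quasirandom Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pic(F)$ be the Tur\'an density of a $3$-graph $F$ among hypergraphs with quasirandom links, also called its cherry Tur\'an density. We show that complete $3$-graphs satisfy $\pic(K_{2t})\le 1/(2-\pic(K_t))$ for every $t\ge3$. This confirms an inequality suggested by Berger, Piga, Reiher, R\"odl and Schacht, and is a special case of a bound for joins of $3$-graphs.

The bound has two consequences. For $K_9$ and $K_{10}$, the smallest cliques whose density is unknown, it lowers the upper bound of Reiher, R\"odl and Schacht from $2/3$ to $3/5$. It also shows that deleting one edge from $K_9$, or two disjoint edges from $K_{10}$, leaves a $3$-graph of density exactly $1/2$.
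\end{abstract}

\section{Introduction}

\subsection{Hypergraphs with quasirandom links}

A \textbf{$3$-graph} $H$ consists of a finite vertex set $V(H)$ and a set of triples of vertices, called edges. We write $K_t$ for the complete $3$-graph on $t$ vertices. Erd\H{o}s and S\'os~\cite{ES82} proposed to study Tur\'an problems in which the edges of the host hypergraph have to be evenly distributed. Reiher, R\"odl and Schacht developed this proposal into a hierarchy of density notions; see the survey~\cite{Reiher}. We are concerned with the strongest of the three standard notions.

Let $H$ be a $3$-graph on an $n$-set $V$. For $P,Q\subseteq V\times V$, let $\mathcal K(P,Q)$ be the set of all $(x,y,z)\in V^3$ with $(x,y)\in P$ and $(x,z)\in Q$. We call $H$ \textbf{$(d,\eta,\wedge)$-dense} if, for all $P$ and $Q$,
\[
 \bigl|\{(x,y,z)\in\mathcal K(P,Q): \{x,y,z\}\text{ is an edge of }H\}\bigr|
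 \ \ge\ d\,|\mathcal K(P,Q)|-\eta n^3 .
\]
The \textbf{cherry Tur\'an density} $\pic(F)$ of a $3$-graph $F$ is the supremum of those $d\in[0,1]$ for which there are arbitrarily large $F$-free $(d,\eta,\wedge)$-dense $3$-graphs for every $\eta>0$. For recent work on vanishing densities under this and the two weaker notions, see Lin, Ma and Zhou~\cite{LMZ}.

Reiher, R\"odl and Schacht~\cite{RRS} proved that
\begin{equation}\label{eq:RRS}
 \pic(K_{2^r})\le \frac{r-2}{r-1}\qquad\text{for every integer } r\ge 2.
\end{equation}
They also gave constructions showing that $\pic(K_5)\ge 1/3$, $\pic(K_6)\ge1/2$ and $\pic(K_{11})\ge 2/3$. The first of these was later shown to be optimal.

\begin{theorem}[Berger, Piga, Reiher, R\"odl and Schacht~\cite{BPRRS}]\label{th:K5}
We have $\pic(K_5)=1/3$.
\end{theorem}

These results give the following picture for cliques on at most $16$ vertices.
\begin{equation}\label{eq:table}
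\begin{array}{c|ccccc}
 t & 3,4 & 5 & 6,7,8 & 9,10 & 11,\dots,16\\ \hline
 \pic(K_t) & 0 & 1/3 & 1/2 & \text{in }[1/2,\,2/3] & 2/3
\end{array}
\end{equation}
In their concluding remarks, the authors of~\cite{BPRRS} raised the problem of closing the gap for $t=9,10$. They suggested that $\pic(K_{10})\le 3/5$ and, more generally, that $\pic(K_t)=\alpha$ should imply $\pic(K_{2t})\le 1/(2-\alpha)$. We prove both statements. We do not determine the exact values of $\pic(K_9)$ and $\pic(K_{10})$.

\subsection{Joins}

The \textbf{join} $F_1\vee F_2$ of two $3$-graphs is obtained from their vertex-disjoint union by adding every triple that meets both $V(F_1)$ and $V(F_2)$. For example, $K_s\vee K_t=K_{s+t}$. A $3$-graph \textbf{covers pairs} if it has at least three vertices and every two of them lie in a common edge. Our main theorem bounds the density of a join in terms of the densities of its two parts.

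\begin{theorem}\label{th:main}
Let $F_1$ and $F_2$ be $3$-graphs, each with at least two vertices.
\begin{enumerate}[label=(\alph*)]
\item\label{it:zero} If $F_1$ and $F_2$ have no edges, then $\pic(F_1\vee F_2)=0$.
\item\label{it:join} If $F_1$ and $F_2$ cover pairs and $\alpha\coloneqq\max\{\pic(F_1),\pic(F_2)\}$, then
\[
 \pic(F_1\vee F_2)\le \frac1{2-\alpha}.
\]
\end{enumerate}
\end{theorem}

The content of the theorem is Part~\ref{it:join}. Part~\ref{it:zero}, whose smallest case is the equality $\pic(K_4)=0$ from~\cite{RRS}, has the same proof and provides starting points for applying Part~\ref{it:join}.

\subsection{Cliques and almost complete hypergraphs}

Our first application is to cliques.

\begin{corollary}\label{co:cliques}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:double} For every $t\ge3$, we have $\pic(K_{2t})\le 1/(2-\pic(K_t))$.
\item\label{it:five} For every $k\ge0$ and $3\le t\le 5\cdot 2^k$, we have $\pic(K_t)\le (2k+1)/(2k+3)$. In particular,
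\[
 \frac12\le \pic(K_9)\le \pic(K_{10})\le \frac35 .
\]
\end{enumerate}
\end{corollary}

By~\eqref{eq:table}, Part~\ref{it:double} is an equality for $t\in\{3,4,6,7,8\}$. Part~\ref{it:five} improves on~\eqref{eq:RRS} whenever $4\cdot2^k<t\le5\cdot2^k$, since in this range \eqref{eq:RRS} gives $(k+1)/(k+2)$.

The second application gives exact values. Let $K_t^{-j}$ be obtained from $K_t$ by deleting $j$ pairwise disjoint edges.

\begin{corollary}\label{co:exact}
We have $\pic(K_{8+j}^{-j})=1/2$ for $j\in\{1,2\}$, and $\pic(K_{16+j}^{-j})=2/3$ for $j\in\{1,2,3,4\}$.
\end{corollary}

\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{se:notation} recalls reduced hypergraphs. We prove Theorem~\ref{th:main} in Section~\ref{se:proof} and deduce the two corollaries in Section~\ref{se:cor}. Section~\ref{se:concl} discusses the gap that remains for $K_9$ and $K_{10}$.

\section{Notation}\label{se:notation}

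We write $[s]\coloneqq\{1,\dots,s\}$ and $v(F)\coloneqq|V(F)|$. Unordered pairs and triples are abbreviated to $ij$ and $ijk$.

\subsection{Reduced hypergraphs}

A \textbf{reduced hypergraph} $\A$ consists of
\begin{itemize}
\item a finite set $I$ of \textbf{indices};
\item a finite non-empty \textbf{class} $P^{ij}$ for each pair $ij\subseteq I$, these classes being pairwise disjoint;
\item a $3$-partite $3$-graph $\A^{ijk}$ with parts $P^{ij}$, $P^{ik}$ and $P^{jk}$ for each triple $ijk\subseteq I$.
\end{itemize}
For distinct $i,j,k\in I$ and vertices $p\in P^{ik}$ and $q\in P^{jk}$, let
\[
 N(p,q)\coloneqq\{w\in P^{ij}: \{p,q,w\}\in\A^{ijk}\}.
\]
We call $\A$ \textbf{$d$-dense} if $|N(p,q)|\ge d\,|P^{ij}|$ for all such $i,j,k,p,q$. This property is kept when we restrict $\A$ to a subset of its indices.

A \textbf{copy} of a $3$-graph $F$ in $\A$ is an injection $\lambda:V(F)\to I$, together with a vertex $\varphi(uv)\in P^{\lambda(u)\lambda(v)}$ for each pair $uv\subseteq V(F)$, such that
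\[
 \{\varphi(uv),\varphi(uw),\varphi(vw)\}\in\A^{\lambda(u)\lambda(v)\lambda(w)}
 \qquad\text{for every edge $uvw$ of $F$.}
\]
When $F$ covers pairs, this is the same as a reduced map from $F$ to $\A$ in the sense of~\cite{Reiher}. We use the following consequence of the hypergraph regularity method.

\begin{theorem}[{\cite[Theorem~3.3]{Reiher}}]\label{th:reduced}
Let $F$ be a $3$-graph that covers pairs. Then $\pic(F)$ is the supremum of those $d\in[0,1]$ such that, for every $m$, some $d$-dense reduced hypergraph with $m$ indices has no copy of $F$.
\end{theorem}

Thus, if $d>\pic(F)$, there is an $m$ such that every $d$-dense reduced hypergraph with $m$ indices has a copy of $F$. Conversely, if such an $m$ exists, then $\pic(F)\le d$.

\subsection{Transversals}

A \textbf{transversal} on $J\subseteq I$ is a family $T=(t^{ij})$ with one vertex $t^{ij}\in P^{ij}$ for each pair $ij\subseteq J$. If $J$ is not specified, then $J=I$. We say that $T$ \textbf{contains} $F$ if there is a copy $(\lambda,\varphi)$ of $F$ such that $\lambda$ takes values in $J$ and $\varphi(uv)=t^{\lambda(u)\lambda(v)}$ for all pairs $uv$. In a \textbf{random transversal}, the vertices $t^{ij}$ are chosen uniformly and independently.

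\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

We split the indices into two sets $X$ and $Y$, fix a vertex $z^{ik}\in P^{ik}$ for all $i\in X$ and $k\in Y$, and look for $F_1$ on $X$ and for $F_2$ on $Y$. Building a clique from two halves in this way goes back to the proof of~\eqref{eq:RRS} in~\cite{RRS}.

One index $k\in Y$ confines the vertex used in a class $P^{ij}$ with $i,j\in X$ to the set $N(z^{ik},z^{jk})$. Inside these sets the density is still at least $2-1/d$, which explains the bound in the theorem. However, a copy of $F_1$ has to suit several indices of $Y$ at once, and the corresponding sets may have empty intersection. We get around this by showing that each $k$ is suited by a positive proportion of all transversals, so that some transversal suits a positive proportion of all $k$. The same difficulty arises for $F_2$, and resolving it costs most of the indices in $X$. For this reason we prepare a copy of $F_1$ on every subset of $X$ of a suitable size before we look for $F_2$.

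\subsection{Supersaturation}

The first lemma is proved by sampling, as in the classical supersaturation argument of Erd\H{o}s and Simonovits~\cite{ESim}. What matters is that $\gamma$ does not depend on the sizes of the classes.

\begin{lemma}\label{lm:super}
Let $F$ cover pairs and let $\pic(F)<d\le1$. Then there are $m\in\mathbb N$ and $\gamma>0$ such that, in every $d$-dense reduced hypergraph with $m$ indices, a random transversal contains $F$ with probability at least $\gamma$.
\end{lemma}

\begin{proof}
Fix $d'$ with $\pic(F)<d'<d$. By Theorem~\ref{th:reduced}, there is an $m$ such that every $d'$-dense reduced hypergraph with $m$ indices has a copy of $F$. Choose $s\in\mathbb N$ with
\begin{equation}\label{eq:s}
 m^3s^2\exp\bigl(-2(d-d')^2s\bigr)\le\frac12,
\end{equation}
and put $\gamma\coloneqq \frac12 s^{-\binom m2}$.

Let $\A$ be $d$-dense with $m$ indices. From each class $P^{ij}$, sample vertices $p^{ij}_1,\dots,p^{ij}_s$ uniformly, with all choices independent. Define a reduced hypergraph $\mathcal B$ on the same indices as follows. Its classes are the sets $\{ij\}\times[s]$, and $(ij,a)$, $(ik,b)$, $(jk,c)$ form an edge exactly when $\{p^{ij}_a,p^{ik}_b,p^{jk}_c\}\in\A^{ijk}$.

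Fix distinct indices $i,j,k$ and $b,c\in[s]$. Conditioned on $p^{ik}_b$ and $p^{jk}_c$, the number of $a\in[s]$ with $p^{ij}_a\in N(p^{ik}_b,p^{jk}_c)$ is binomial, with $s$ trials and success probability at least $d$. By Hoeffding's inequality~\cite{Hoeffding}, it is smaller than $d's$ with probability at most $\exp(-2(d-d')^2s)$. By~\eqref{eq:s} and the union bound, $\mathcal B$ is $d'$-dense with probability at least $1/2$. In this event $\mathcal B$ has a copy of $F$, so at least one of its $s^{\binom m2}$ transversals contains $F$.

Now choose $a(ij)\in[s]$ uniformly for each pair $ij$, independently of each other and of the sample. By the previous paragraph, the transversal $\bigl(p^{ij}_{a(ij)}\bigr)$ of $\A$ contains $F$ with probability at least $\gamma$. It has the distribution of a random transversal of $\A$, so the lemma follows.
\end{proof}

We need the conclusion of Lemma~\ref{lm:super} to survive when each class is cut down to a large subset.

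\begin{definition}\label{de:robust}
Let $0<d\le 1$. A $3$-graph $F$ is \textbf{$d$-robust}, with parameters $m\in\mathbb N$ and $\gamma\in(0,1]$, if the following holds. Let $\A$ be a $d$-dense reduced hypergraph with $m$ indices, and let $Q^{ij}\subseteq P^{ij}$ satisfy $|Q^{ij}|\ge d\,|P^{ij}|$ for every pair $ij$. Then, with probability at least $\gamma$, a random transversal $(t^{ij})$ of $\A$ contains $F$ and has $t^{ij}\in Q^{ij}$ for every pair $ij$.
\end{definition}

\begin{lemma}\label{lm:robust}
Let $0<d\le1$ and let $F$ be a $3$-graph with at least two vertices. Then $F$ is $d$-robust, with suitable parameters, in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item\label{it:r0} $F$ has no edges;
\item\label{it:r1} $F$ covers pairs and $d>1/(2-\pic(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $m$, $\A$ and the sets $Q^{ij}$ as in Definition~\ref{de:robust}, let $E$ be the event that $t^{ij}\in Q^{ij}$ for every pair $ij$. Its probability is at least $d^{\binom m2}$.

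In Case~\ref{it:r0}, take $m\coloneqq v(F)$. Every transversal contains $F$, so $\gamma\coloneqq d^{\binom m2}$ works.

In Case~\ref{it:r1}, put $d_0\coloneqq 2-1/d$, so that $\pic(F)<d_0\le1$. Let $m$ and $\gamma_0$ be given by Lemma~\ref{lm:super} for $F$ and $d_0$. Let $\A'$ be the reduced hypergraph that $\A$ induces on the non-empty sets $Q^{ij}$. For $p\in Q^{ik}$ and $q\in Q^{jk}$, we have
\[
 |Q^{ij}\setminus N(p,q)|\le(1-d)\,|P^{ij}|\le\frac{1-d}{d}\,|Q^{ij}|=(1-d_0)\,|Q^{ij}|.
\]
Hence $\A'$ is $d_0$-dense. Conditioned on $E$, a random transversal of $\A$ is a random transversal of $\A'$, and therefore contains $F$ with probability at least $\gamma_0$. So $\gamma\coloneqq\gamma_0\,d^{\binom m2}$ works.
\end{proof}

\subsection{Key lemmas}

Let $J$ and $K$ be disjoint sets of indices, and suppose that a vertex $z^{jk}\in P^{jk}$ has been fixed for all $j\in J$ and $k\in K$. A transversal $T=(t^{ij})$ on $J$ \textbf{suits} an index $k\in K$ if
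\[
 \{t^{ij},z^{ik},z^{jk}\}\in\A^{ijk}\qquad\text{for every pair } ij\subseteq J .
\]

\begin{lemma}\label{lm:oneside}
Let $F$ be $d$-robust with parameters $m$ and $\gamma$, and let $\A$ be $d$-dense. Let $J$ and $K$ be disjoint sets of indices with $|J|=m$ and $K\ne\emptyset$. Then, for every choice of the vertices $z^{jk}$, some transversal on $J$ contains $F$ and suits at least $\gamma|K|$ indices in $K$.
\end{lemma}

\begin{proof}
Let $T=(t^{ij})$ be a random transversal on $J$. For $k\in K$, let $E_k$ be the event that $T$ contains $F$ and suits $k$. The sets $Q^{ij}_k\coloneqq N(z^{ik},z^{jk})$ satisfy $|Q_k^{ij}|\ge d\,|P^{ij}|$, and $T$ suits $k$ if and only if $t^{ij}\in Q^{ij}_k$ for every pair $ij\subseteq J$. Applying Definition~\ref{de:robust} to the restriction of $\A$ to $J$, we see that each $E_k$ has probability at least $\gamma$.

By linearity of expectation, there is an outcome $T$ for which at least $\gamma|K|$ of the events $E_k$ hold. Since $\gamma|K|>0$, this transversal contains $F$.
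\end{proof}

\begin{lemma}\label{lm:twosides}
If $F_1$ and $F_2$ are $d$-robust, then there is $M\in\mathbb N$ such that every $d$-dense reduced hypergraph with $M$ indices has a copy of $F_1\vee F_2$.
\end{lemma}

\begin{proof}
Let $m_1,\gamma_1$ and $m_2,\gamma_2$ be the parameters of $F_1$ and $F_2$. Put
\[
 x\coloneqq\lceil m_1/\gamma_2\rceil,\qquad
 \ell\coloneqq\binom{x}{m_1},\qquad
 y\coloneqq\lceil m_2/\gamma_1^{\ell}\rceil,\qquad
 M\coloneqq x+y .
\]
Let $\A$ be $d$-dense with $M$ indices. Partition the indices into sets $X$ and $Y$ of sizes $x$ and $y$. Choose an arbitrary vertex $z^{ik}\in P^{ik}$ for all $i\in X$ and $k\in Y$. These vertices stay fixed throughout the proof.

List the $m_1$-subsets of $X$ as $J_1,\dots,J_\ell$, and put $Y_0\coloneqq Y$. For $h=1,\dots,\ell$ in turn, apply Lemma~\ref{lm:oneside} to $F_1$ with $J=J_h$ and $K=Y_{h-1}$. We obtain a transversal $T_h$ on $J_h$ and a set $Y_h\subseteq Y_{h-1}$ with $|Y_h|\ge\gamma_1|Y_{h-1}|$, such that $T_h$ contains $F_1$ and suits every index in $Y_h$. Then $|Y_\ell|\ge\gamma_1^\ell y\ge m_2$. As the sets $Y_h$ are nested,
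\begin{equation}\label{eq:all}
 \text{each of $T_1,\dots,T_\ell$ suits every index in $Y_\ell$.}
\end{equation}

Take an $m_2$-subset $J'$ of $Y_\ell$, and apply Lemma~\ref{lm:oneside} to $F_2$ with $J=J'$ and $K=X$. We obtain a transversal $T'$ on $J'$ that contains $F_2$ and suits at least $\gamma_2x\ge m_1$ indices in $X$. Hence there is $h\in[\ell]$ such that
\begin{equation}\label{eq:back}
 \text{$T'$ suits every index in $J_h$.}
\end{equation}

Let $(\lambda_1,\varphi_1)$ be a copy of $F_1$ contained in $T_h$, and let $(\lambda_2,\varphi_2)$ be a copy of $F_2$ contained in $T'$. Since $J_h$ and $J'$ are disjoint, $\lambda\coloneqq\lambda_1\cup\lambda_2$ is injective. Extend $\varphi_1\cup\varphi_2$ to a map $\varphi$ on all pairs by setting
\[
 \varphi(uv)\coloneqq z^{\lambda(u)\lambda(v)}\qquad\text{for } u\in V(F_1)\text{ and } v\in V(F_2).
\]
We check that each edge of $F_1\vee F_2$ is sent to an edge of $\A$. For the edges of $F_1$ and of $F_2$, this holds by the choice of the two copies. For a triple with exactly two vertices in $V(F_1)$, it holds by~\eqref{eq:all}, because $J'\subseteq Y_\ell$. For a triple with exactly two vertices in $V(F_2)$, it holds by~\eqref{eq:back}. Thus $(\lambda,\varphi)$ is a copy of $F_1\vee F_2$.
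\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $F_1$ and $F_2$ each have at least two vertices, $F_1\vee F_2$ covers pairs. By Lemma~\ref{lm:twosides} and Theorem~\ref{th:reduced}, we have $\pic(F_1\vee F_2)\le d$ whenever both $F_1$ and $F_2$ are $d$-robust.

In Part~\ref{it:zero}, Lemma~\ref{lm:robust}\ref{it:r0} shows that this is the case for every $d\in(0,1]$.

In Part~\ref{it:join}, we may assume that $\alpha<1$, as otherwise the bound is trivial. By Lemma~\ref{lm:robust}\ref{it:r1}, both $3$-graphs are $d$-robust whenever $1/(2-\alpha)<d\le1$. Letting $d$ decrease to $1/(2-\alpha)$ gives the result.
\end{proof}

\section{Proofs of Corollaries~\ref{co:cliques} and~\ref{co:exact}}\label{se:cor}

We use the fact that $\pic(F)\le\pic(F')$ when $F$ is a subgraph of $F'$.

\begin{proof}[Proof of Corollary~\ref{co:cliques}]
Part~\ref{it:double} is Theorem~\ref{th:main}\ref{it:join} with $F_1=F_2=K_t$.

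For Part~\ref{it:five}, it is enough to treat $t=5\cdot2^k$. We use induction on $k$. The case $k=0$ is Theorem~\ref{th:K5}. If the bound holds for $k$, then Part~\ref{it:double} gives
\[
 \pic(K_{5\cdot2^{k+1}})\le\left(2-\frac{2k+1}{2k+3}\right)^{-1}=\frac{2k+3}{2k+5}.
\]
The case $k=1$ reads $\pic(K_{10})\le3/5$. Finally, $\pic(K_9)\ge\pic(K_6)=1/2$ by~\eqref{eq:table}.
\end{proof}

Starting the same induction from $\pic(K_4)=0$ recovers~\eqref{eq:RRS}.

\begin{proof}[Proof of Corollary~\ref{co:exact}]
Write $K_t^{-0}\coloneqq K_t$ and note that $K_s^{-i}\vee K_t^{-j}=K_{s+t}^{-(i+j)}$. All $3$-graphs of the form $K_t^{-j}$ that appear below cover pairs.

The $3$-graph $K_4$ is the join of two edgeless $3$-graphs on two vertices each, and $K_5^{-1}$ is the join of edgeless $3$-graphs on two and three vertices. By Theorem~\ref{th:main}\ref{it:zero}, both have density $0$. Each of $K_8$, $K_9^{-1}$ and $K_{10}^{-2}$ is a join with both parts in $\{K_4,K_5^{-1}\}$, so its density is at most $1/2$ by Theorem~\ref{th:main}\ref{it:join}. For $j\le4$, the $3$-graph $K_{16+j}^{-j}$ is a join with both parts in $\{K_8,K_9^{-1},K_{10}^{-2}\}$, so its density is at most $2/3$.

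Removing one vertex from each deleted edge shows that $K_{8+j}^{-j}$ contains $K_8$ and that $K_{16+j}^{-j}$ contains $K_{16}$. The matching lower bounds now follow from~\eqref{eq:table}.
\end{proof}

\section{Concluding remarks}\label{se:concl}

It remains open whether $\pic(K_9)=\pic(K_{10})=1/2$. Corollary~\ref{co:exact} points in this direction, and so does the following limitation of the known constructions.

The lower bounds in~\eqref{eq:table} come from a finite set $C$ of colours, a probability measure $\mu$ on $C$, and a family $\mathcal P$ of $3$-multisets of colours. One colours the pairs of a large vertex set independently according to $\mu$, and takes as edges the triples whose three colours form a member of $\mathcal P$. If no colouring of the pairs of $K_t$ has all its triples in $\mathcal P$, this shows that $\pic(K_t)$ is at least
\[
 d(\mathcal P,\mu)\coloneqq\min_{a,b\in C}\ \mu\bigl(\{c\in C:\{a,b,c\}\in\mathcal P\}\bigr).
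\]
No construction of this form can raise the lower bound for $K_9$ or $K_{10}$.

\begin{observation}
If $d(\mathcal P,\mu)>1/2$, then the pairs of $K_{10}$ can be coloured so that the colours of every triple form a member of $\mathcal P$.
\end{observation}

\begin{proof}
For $a\in C$, let $L(a)\coloneqq\{c\in C:\{a,a,c\}\in\mathcal P\}$, so that $\mu(L(a))>1/2$. The set of pairs $(a,b)$ with $b\in L(a)$ has product measure greater than $1/2$, and so it meets its own transpose. Thus there are colours $a$ and $b$, possibly equal, with $b\in L(a)$ and $a\in L(b)$. There is also a colour $c\in L(a)\cap L(b)$.

Split the ten vertices into pairs $V_i$ indexed by $i\in\mathbb Z_5$. Use the colour $c$ inside each $V_i$, the colour $a$ between $V_i$ and $V_{i+1}$, and the colour $b$ between $V_i$ and $V_{i+2}$. Every triple then receives one of $\{a,a,b\}$, $\{a,b,b\}$, $\{a,a,c\}$ and $\{b,b,c\}$, all of which lie in $\mathcal P$.
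\end{proof}

This argument uses that the rule defining the edges is symmetric in the three pairs. It does not cover rules that depend on an ordering of the vertices, and so it gives no upper bound on $\pic(K_{10})$.

\end{document}
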